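\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\mathbb A}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\sC}{\mathsf C}
\newcommand{\sa}{\mathsf a}
\newcommand{\sF}{\mathsf F}
\newcommand{\fq}{\mathfrak q}
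\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\e}{\varepsilon}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\avg}{avg}
\allowdisplaybreaks

\begin{document}

\title{The limiting spectrum of high-contrast systems of PDEs:\\ arbitrary configurations and sharp convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spectrum of elliptic systems with soft inclusions of size $\e$ in the double-porosity scaling. Capoferri, Cherdantsev and Vel\v{c}i\'c showed that for stationary ergodic inclusions the limiting spectrum lies in an explicit set $\G$, and that it equals $\G$ when the range of dependence is finite. We prove that the spectra converge to $\G$ for every configuration of uniformly regular and separated inclusions, with no probabilistic hypothesis. The proof covers scalar operators too, where it answers a question of Cherdantsev, Cherednichenko and Vel\v{c}i\'c. Under finite range of dependence we show that the local Hausdorff distance to $\G$ is $O(\e)$ away from the eigenvalues of the inclusions, and $O(\e^{2/5})$ on any bounded interval. Examples in planar elasticity show that the order $\e$ is attained, and that in general ergodic media the convergence can be arbitrarily slow.

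\medskip
{\bf 2020 MSC classes:} primary 35B27, 35P05; secondary 35R60, 74A40, 74Q15.
\end{abstract}

\tableofcontents

\section{Introduction}

A stiff material containing many small soft inclusions can block waves over whole ranges of frequencies. The standard model for this effect is the operator
\[
\A^\e=-\dive \sC^\e\nabla
\]
in $\R^d$, with coefficients of order $\e^2$ on inclusions of size $\e$ and of order one elsewhere. In this scaling the Dirichlet eigenvalues of the inclusions do not depend on $\e$, so the inclusions resonate with macroscopic waves. The basic spectral problem is to locate the bands and gaps of $\A^\e$ for small $\e$.

For periodic scalar media the answer is due to Zhikov \cite{Z00,Z04}. The spectra converge to the spectrum of a two-scale operator $\A^{\rm hom}$, which consists of the eigenvalues of the inclusion and of the set where an explicit function $\beta$ is non-negative. Error estimates based on Floquet theory were obtained later in \cite{CC,CEK,CKS}.

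Random media behave in the same way on bounded domains \cite{CCV1}, but not in the whole space. Cherdantsev, Cherednichenko and Vel\v{c}i\'c \cite{CCV2} found that rare regions create spectrum which $\A^{\rm hom}$ does not see. They replaced the mean value defining $\beta$ by the largest average over large cubes, and so obtained a function $\beta_\infty$ and a set $\G\supseteq\sigma(\A^{\rm hom})$. Capoferri, Cherdantsev and Vel\v{c}i\'c \cite{CaChV} developed the theory for the elasticity system. Their main theorem \cite[Theorems~5.5 and~5.7]{CaChV} states that, almost surely,
\begin{equation}\label{known}
\lim_{\e\to0}\sigma(\A^\e)\subseteq\G,\qquad\text{with equality if the range of dependence is finite.}
\end{equation}
Independence is used there to produce large nearly periodic regions, which a general ergodic medium need not contain. Whether equality always holds is left open, already for scalar operators, in the introduction of \cite{CCV2}.

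More recent work has taken other directions. Bonhomme, Duerinckx and Gloria \cite{BDG} prove homogenisation under weak geometric conditions and, assuming bounds on the correctors, mean-square error estimates for the resolvent equation. Bella, Capoferri, Cherdantsev and Vel\v{c}i\'c \cite{BCCV} obtain corrector estimates. These results describe typical regions of the medium, whereas $\G$ is determined by the most atypical ones. Capoferri and T\"aufer \cite{CT} prove Anderson localisation near band edges in a related model. To our knowledge, \eqref{known} is the best general description of the limiting spectrum so far, and no rate of convergence to $\G$ is available for general media with finite range of dependence.

\medskip

In this paper we show that equality in \eqref{known} is a deterministic fact, valid for every admissible configuration. What finite range of dependence provides is a rate of convergence, and we determine its optimal order away from the eigenvalues of the inclusions.

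\subsection*{Structure of the paper}

Section~\ref{s:problem} sets out the assumptions and the model, and Section~\ref{s:main} summarises the results. In Section~\ref{s:reduced} we replace $\A^\e$ by a uniformly elliptic form with a bounded potential. Section~\ref{s:conv} proves convergence of the spectra and Section~\ref{s:rate} the error estimates. Section~\ref{s:ex} contains two examples. Appendix~\ref{s:app} supplies a compactness lemma and a weighted estimate.

\section{Statement of the problem}\label{s:problem}

\subsection{Geometric and probabilistic setting}

Let $d\ge2$. Functions take values in $\R^m$, and we treat two cases together: elasticity, where $m=d$ and $\sym\xi=\frac12(\xi+\xi^T)$, and the scalar case, where $m=1$ and we put $\sym\xi:=\xi$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and $\lmax(B)$ for the largest eigenvalue of a symmetric matrix $B$. Cubes have sides parallel to the axes. Forms are extended sesquilinearly to complex functions when needed.

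Fix constants $\tau\in(0,1)$, $R\ge1$ and $C_{\rm ext}>0$.

\begin{definition}\label{d:adm}
An open set $\omega\subset\R^d$ is an \emph{admissible configuration} if each of its connected components $D$, called \emph{inclusions}, has the following properties.
\begin{enumerate}[(a)]
\item $\operatorname{diam}D\le\frac12$ and $\dist(D,\omega\setminus D)\ge\tau$.
\item For every $x\in\partial D$ there is an open circular cone with vertex $0$, half-angle $\tau$ and radius $\tau$ whose translates by points of $\overline D\cap B_\tau(x)$ lie in $D$.
\item With $D^R:=\{y:\dist(y,D)\le R\}$, we have for all $u\in H^1(\R^d)$
\[
\min_{v\in H^1_0(D)}\|\sym\nabla(u-v)\|_{L^2(D)}\le C_{\rm ext}\|\sym\nabla u\|_{L^2(D^R\setminus\omega)}.
\]
\end{enumerate}
\end{definition}

\begin{remark}
Condition (b) says that the inclusions are uniformly Lipschitz, and (c) is the usual extension property. For suitable constants, the realisations in \cite{CaChV} are almost surely admissible, by Assumptions~2.1 and~2.2, Theorem~2.7 and Proposition~2.8 there. The same is true in the scalar setting of \cite{CCV2}.
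\end{remark}

For an open set $U$ put $\mathfrak d_U:=\dist(\cdot,\R^d\setminus U)$. We say that $\omega_n\to\omega$ if $\mathfrak d_{\omega_n}\to\mathfrak d_\omega$ locally uniformly. The admissible configurations then form a compact metrisable space (Lemma~\ref{l:hull}). The \emph{hull} $\Sigma=\Sigma(\omega)$ is the closure of $\{\omega-z:z\in\Z^d\}$. The next condition, called strong irreducibility in symbolic dynamics, is needed only for the error estimates.

\begin{assumption}[Gluing]\label{a:glue}
There is $\kappa>0$ such that, for all $\omega_1,\omega_2\in\Sigma$ and all bounded open sets $U_1,U_2$ with $\dist(U_1,U_2)\ge\kappa$, some $\omega'\in\Sigma$ satisfies $\omega'\cap U_i=\omega_i\cap U_i$ for $i=1,2$.
\end{assumption}

A random configuration has \emph{finite range of dependence} if, for some $\kappa_0$, the random sets $\omega\cap K_1$ and $\omega\cap K_2$ are independent for all compact $K_1,K_2$ with $\dist(K_1,K_2)>\kappa_0$. This is \cite[Assumption~5.6]{CaChV}.

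\begin{proposition}\label{p:finite}
A $\Z^d$-stationary random admissible configuration with finite range of dependence satisfies Assumption~\ref{a:glue} almost surely, with $\kappa=\kappa_0+3$.
\end{proposition}

The proof is in Appendix~\ref{s:hull}. The statement covers both $\R^d$-stationary media and lattice models.

\subsection{The mathematical model}

Let $\sC_0,\sC_1$ be symmetric linear maps on $\R^{m\times d}$ with
\[
c|\sym\xi|^2\le\sC_j\xi\cdot\xi\le C|\sym\xi|^2,\qquad j=0,1.
\]
For admissible $\omega$ and $0<\e<1$, let $\A^\e$ be the self-adjoint operator in $L^2(\R^d)$ with form
\[
\int_{\R^d\setminus\e\omega}\sC_1\nabla u\cdot\nabla v+\e^2\int_{\e\omega}\sC_0\nabla u\cdot\nabla v,\qquad u,v\in H^1(\R^d).
\]
Write $\A_0^U$ for the Dirichlet realisation of $-\dive\sC_0\nabla$ on an open set $U$. The set of \emph{resonances} is
\[
\cS:=\sigma(\A_0^\omega)=\overline{\textstyle\bigcup_D\sigma(\A_0^D)}.
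\]
For $\lambda\in[0,\infty)\setminus\cS$, let $\cR_\lambda:=(\A_0^\omega-\lambda)^{-1}$, extended by zero outside $\omega$. It acts inclusion by inclusion, so we may define a matrix function $b_\lambda$ by $b_\lambda k:=\cR_\lambda k$ for constant $k\in\R^m$. Following \cite{CCV2,CaChV}, put
\begin{gather}
\beta_\infty(\lambda):=\liminf_{L\to\infty}\ \sup_{Q}\ \lmax\Big(\fint_Q(\lambda I+\lambda^2b_\lambda)\Big),\label{beta}\\
\G:=\cS\cup\{\lambda\in[0,\infty)\setminus\cS:\beta_\infty(\lambda)\ge0\},\label{G}
\end{gather}
where $Q$ runs over all cubes of side $L$. The set $\G$ is closed by Lemma~\ref{l:beta}. In the stationary ergodic case it coincides almost surely with the deterministic set $\G$ of \cite{CaChV}, by Lemma~4.6, Theorem~4.7 and Proposition~5.3 there. Note that $0$ belongs to both $\G$ and $\sigma(\A^\e)$.

For compact $K\subset[0,\infty)$, the quantity to be estimated is
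\begin{equation}\label{Delta}
\Delta^\e(K):=\max\Big\{\sup_{\lambda\in\sigma(\A^\e)\cap K}\dist(\lambda,\G),\ \sup_{\lambda\in\G\cap K}\dist(\lambda,\sigma(\A^\e))\Big\},
\end{equation}
with $\sup\emptyset=0$. Bounds on the first term are called \emph{outer}, and bounds on the second \emph{inner}.

Throughout, $\lambda$ lies in an arbitrary fixed interval $[0,\Lambda]$, and
\[
M=M_\lambda:=\max\{1,\dist(\lambda,\cS)^{-1}\}.
\]
Unless stated otherwise, $c,C>0$ depend only on $d,\tau,R,C_{\rm ext},\sC_0,\sC_1,\Lambda$ and, under Assumption~\ref{a:glue}, on $\kappa$.

\subsection*{List of notation}

\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Symbol}&\textbf{Description}\\ \hline\hline
$\bA$, $a$&Modified stiffness \eqref{bA} and its form\\
$\beta_L$, $\beta_\infty$&Largest averages \eqref{betaL}, \eqref{beta}\\
$\gamma(\cdot)$, $\|\cdot\|_\e$&Inf-sup constant and scaled norm \eqref{gamma}\\
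$\Delta^\e(K)$&Local Hausdorff distance \eqref{Delta}\\
$\fq_\lambda$, $\fs_\lambda$, $\fh_\lambda$&Original, reduced and model forms \eqref{q}, \eqref{s}, \eqref{h}\\
$\cS$, $\G$&Resonances and limit set \eqref{G}\\
$\Sigma$&Hull of $\omega$\\
$V_\lambda$&Potential \eqref{V}\\ \hline
\end{tabular}
\end{center}

\section{Main results}\label{s:main}

The \textbf{first main result} is Theorem~\ref{t:conv}: for every admissible configuration and every compact $K$,
\[
\Delta^\e(K)\to0\qquad\text{as }\e\to0.
\]
Thus finite range of dependence can be removed from \eqref{known}, and so can stationarity and ergodicity.

\medskip

The \textbf{second main result} is Theorem~\ref{t:rate}. Under Assumption~\ref{a:glue}, and hence almost surely under the hypotheses of \cite[Theorem~5.7]{CaChV},
\[
\Delta^\e(K)\le C_K\,\e\quad\text{if }K\cap\cS=\emptyset,\qquad\qquad \Delta^\e([0,\Lambda])\le C\e^{2/5}.
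\]

The \textbf{third main result} concerns optimality. Proposition~\ref{p:sharp} gives a lattice model in planar elasticity, with finite range of dependence, in which $\Delta^\e(K)\ge c\e$ for some $K$ disjoint from $\cS$. The mechanism is vectorial: for scalar operators the outer bound improves to $O(\e^2)$ (Remark~\ref{r:scalar}). Proposition~\ref{p:slow} shows that no rate holds for general ergodic media. We do not claim that the exponent $2/5$ is optimal.

\medskip

Several ingredients have earlier sources. The elimination of the soft phase is a version, at fixed $\e$, of Zhikov's decoupling \cite{Z00}; see also \cite{CEK}. The qualitative outer bound is due to \cite{CCV2,CaChV} in the ergodic case. The qualitative inner bound uses the subadditive energies of Dal Maso and Modica \cite{DM} and the comparison of minimisers across scales found in \cite{AS}. The choice of extremal cubes, and Lemma~\ref{l:iso}, are modelled on maximising measures and Ma\~n\'e's lemma in ergodic optimisation \cite{J}. For the quantitative inner bound we keep two ideas of \cite{CCV2,CaChV}, namely repeating one pattern and controlling the layers between its copies by an estimate of Meyers type. The sharp order comes from taking the period comparable to the wavelength, and from moving the layers to places where the Bloch waves carry little energy.

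\section{The reduced form and its relation to the spectrum}\label{s:reduced}

After the substitution $x=\e y$, the operator $\A^\e-\lambda$ has the form
\begin{equation}\label{q}
\fq_\lambda(u,v)=\e^{-2}\int_{\R^d\setminus\omega}\sC_1\nabla u\cdot\nabla v+\int_\omega\sC_0\nabla u\cdot\nabla v-\lambda\langle u,v\rangle.
\end{equation}
Given $F\in L^2_{\rm loc}(\R^d;\R^{m\times d})$, let $w_F$ vanish outside $\omega$ and be, on each inclusion $D$, the element of $H^1_0(D)$ with $\dive\sC_0(F-\nabla w_F)=0$ in $D$. Define
\begin{equation}\label{bA}
\bA F:=\begin{cases}\sC_1F&\text{in }\R^d\setminus\omega,\\ \sC_0\nabla w_F&\text{in }\omega,\end{cases}
\qquad\quad a(u,v):=\langle\bA\nabla u,\nabla v\rangle.
\end{equation}
Since $\int_D\bA F\cdot G=\int_D\sC_0\nabla w_F\cdot\nabla w_G$, the operator $\bA$ is bounded, symmetric and non-negative on $L^2$. It acts separately on each inclusion, where it annihilates constants. Subtracting a constant from a scalar Lipschitz function $\zeta$ on each inclusion gives
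\begin{equation}\label{comm}
\|\bA(\zeta F)-\zeta\bA F\|\le C\|\nabla\zeta\|_{L^\infty}\|F\|.
\end{equation}

For $u\in H^1$ put $\mathring u:=w_{\nabla u}$ and $\tilde u:=u-\mathring u$. Thus $\tilde u$ is the $\sC_0$-harmonic extension of $u$ into the inclusions, and $a(u,v)=a(\tilde u,\tilde v)+a(\mathring u,\mathring v)$.

\begin{lemma}
For $u\in H^1(\R^d)$ and every inclusion $D$,
\begin{gather}
\int_D|\sym\nabla u|^2\le C\int_D\bA\nabla u\cdot\nabla u+C\int_{D^R\setminus\omega}|\sym\nabla u|^2,\label{local}\\
a(u,u)\ge c\|\nabla u\|^2,\qquad \|\mathring u\|_{H^1}^2\le C\int_\omega\sC_0\nabla u\cdot\nabla u.\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
The first term on the right of \eqref{local} controls $\sym\nabla\mathring u$. The second controls $\sym\nabla\tilde u$ by Definition~\ref{d:adm}(c), because $\tilde u$ minimises the $\sC_0$-energy in $u+H^1_0(D)$. The sets $D^R$ have bounded overlap, so summation and Korn's inequality give the first bound in \eqref{coer}. The second follows from the Korn and Friedrichs inequalities in $H^1_0(D)$.
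\end{proof}

For $\lambda\notin\cS$ define a symmetric matrix potential by
\begin{equation}\label{V}
V_\lambda:=\lambda I\ \text{ in }\R^d\setminus\omega,\qquad V_\lambda:=\lambda I+\lambda^2\fint_Db_\lambda\ \text{ in each inclusion }D.
\end{equation}
Then $|V_\lambda|\le CM$. With $Q$ running over cubes of side $L$, put
\begin{equation}\label{betaL}
\beta_L(\lambda):=\sup_Q\lmax\Big(\fint_QV_\lambda\Big).
\end{equation}
The following is a deterministic version of \cite[Proposition~5.3]{CaChV}.

\begin{lemma}\label{l:beta}
We have $\beta_\infty=\lim_{L\to\infty}\beta_L=\inf_L\beta_L$. The functions $\beta_L,\beta_\infty$ are locally Lipschitz off $\cS$, and $\beta_\infty(\lambda')-\beta_\infty(\lambda)\ge c(\lambda'-\lambda)$ whenever $\lambda<\lambda'$ and $[\lambda,\lambda']\cap\cS=\emptyset$.
\end{lemma}

\begin{proof}
The averages in \eqref{beta} and \eqref{betaL} differ only through inclusions meeting $\partial Q$, hence by $O(M/L)$. Tiling a large cube by cubes of side $L$ gives $\limsup_{L'\to\infty}\beta_{L'}\le\beta_L$. This proves the first claim.

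For a unit vector $k$ we have $\frac{d}{d\lambda}\int_DV_\lambda k\cdot k=\|k+\lambda\cR_\lambda k\|_{L^2(D)}^2\in[0,CM^2|D|]$, while $\frac d{d\lambda}V_\lambda=I$ outside $\omega$. It remains to note that $\R^d\setminus\omega$ fills a fixed fraction of every large cube. Indeed, each inclusion is touched by a ball of radius $\tau/2$ lying beyond a supporting hyperplane, and this ball misses $\omega$.
\end{proof}

We now introduce two forms on $H^1(\R^d)$:
\begin{align}
\fs_\lambda(u,v)&:=\e^{-2}a(u,v)+\int_\omega\sC_0\nabla\tilde u\cdot\nabla\tilde v-\langle(\lambda+\lambda^2\cR_\lambda)\tilde u,\tilde v\rangle,\label{s}\\
\fh_\lambda(u,v)&:=\e^{-2}a(u,v)-\langle V_\lambda u,v\rangle.\label{h}
\end{align}
For a bounded symmetric form $\mathfrak f$ on $H^1$ put
\begin{equation}\label{gamma}
\gamma(\mathfrak f):=\inf_{u\ne0}\sup_{v\ne0}\frac{|\mathfrak f(u,v)|}{\|u\|_\e\|v\|_\e},\qquad\|u\|_\e^2:=\e^{-2}\|\nabla u\|^2+\|u\|^2.
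\end{equation}
This is the distance from $0$ to the spectrum of the operator representing $\mathfrak f$ in $(H^1,\|\cdot\|_\e)$. It is the same for real and for complex functions.

\begin{proposition}\label{p:red}
\begin{enumerate}[(i)]
\item Let $\lambda\notin\cS$. Then $\lambda\in\sigma(\A^\e)$ if and only if $\gamma(\fs_\lambda)=0$. Moreover,
\begin{gather}
|(\fs_\lambda-\fh_\lambda)(u,v)|\le CM\big(\|\nabla u\|\|v\|_{H^1}+\|u\|_{H^1}\|\nabla v\|\big),\label{s-h}\\
\dist(\lambda,\sigma(\A^\e))\le C\gamma(\fh_\lambda)+CM\e.\label{dist}
\end{gather}
\item If $\lambda\in\cS$, then $\dist(\lambda,\sigma(\A^\e))\le C\e^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with two observations. First, \eqref{coer} gives
\begin{equation}\label{tilde}
\|\tilde v\|_\e^2\le C\fq_{-1}(v,v).
\end{equation}
Second, suppose that $w\ne0$ and
\begin{equation}\label{weyl}
|\fq_\lambda(w,v)|\le\eta\,\fq_{-1}(w,w)^{1/2}\fq_{-1}(v,v)^{1/2}\qquad\text{for all }v\in H^1.
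\end{equation}
The spectral theorem gives $\inf_{t\in\sigma(\A^\e)}|t-\lambda|/(t+1)\le\eta$. Hence $\dist(\lambda,\sigma(\A^\e))\le C\eta$, where for $\eta\ge\frac12$ we use $0\in\sigma(\A^\e)$.

(i) Put $J\tilde u:=\tilde u+\lambda\cR_\lambda\tilde u$. Harmonicity of $\tilde u$ gives $\fq_\lambda(J\tilde u,\varphi)=0$ for $\varphi\in H^1_0(\omega)$. Therefore
\[
\fq_\lambda(J\tilde u,J\tilde v)=\fq_\lambda(J\tilde u,\tilde v)=\fq_\lambda(\tilde u,\tilde v)-\lambda^2\langle\cR_\lambda\tilde u,\tilde v\rangle,
\]
and so
\[
\fs_\lambda(u,v)=\fq_\lambda(J\tilde u,J\tilde v)+\e^{-2}a(\mathring u,\mathring v).
\]
The map $u\mapsto J\tilde u+\mathring u$ is an isomorphism of $H^1$, and it transforms $\fq_\lambda$ into $\fq_\lambda(J\tilde u,J\tilde v)+\fq_\lambda(\mathring u,\mathring v)$. Both $a$ and $\fq_\lambda$ are invertible on $H^1_0(\omega)$. So $\fq_\lambda$ is invertible on $H^1$ exactly when $\fs_\lambda$ is, which is the first claim.

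Let $Pu$ be obtained by replacing $u$ by its mean on each inclusion. Poincar\'e's inequality on unit balls containing the inclusions, together with \eqref{coer}, gives
\[
\|u-Pu\|+\|\tilde u-Pu\|+\|\nabla\tilde u\|\le C\|\nabla u\|.
\]
Since $\langle(\lambda+\lambda^2\cR_\lambda)Pu,Pv\rangle=\langle V_\lambda Pu,Pv\rangle$, this proves \eqref{s-h}. In particular $\gamma(\fs_\lambda)\le\gamma(\fh_\lambda)+CM\e$.

Now let $\eta>\gamma(\fs_\lambda)$, and choose $u$ with $\|u\|_\e=1$ and $|\fs_\lambda(u,v)|\le\eta\|v\|_\e$ for all $v$. We may assume that $\eta$ is small. Taking $v=\mathring u$ gives $\|\mathring u\|_\e\le C\eta$, so $\|\tilde u\|_\e\ge\frac12$. The function $w=J\tilde u$ satisfies $\tilde w=\tilde u$ and $\fq_\lambda(w,v)=\fs_\lambda(u,\tilde v)$. Applying \eqref{tilde} to $v$ and to $w$ yields \eqref{weyl} with $C\eta$ in place of $\eta$. This proves \eqref{dist}.

(ii) By density, assume that $\lambda$ is an eigenvalue of some $\A_0^D$. Let $w$ be a normalised eigenfunction, extended by zero. Then $\fq_\lambda(w,v)=-\lambda\int_Dw\cdot\tilde v$. Since $D$ lies in a slab of width $\frac12$, we have $\|\tilde v\|^2_{L^2(D)}\le\|\tilde v\|\|\nabla\tilde v\|\le\e\|\tilde v\|_\e^2$. By \eqref{tilde}, inequality \eqref{weyl} holds with $\eta=C\e^{1/2}$.
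\end{proof}

\section{Spectral convergence}\label{s:conv}

\begin{theorem}\label{t:conv}
For every admissible configuration and every compact $K\subset[0,\infty)$, we have $\Delta^\e(K)\to0$ as $\e\to0$. In particular, for every stationary ergodic medium as in \cite{CaChV} or \cite{CCV2},
\[
\lim_{\e\to0}\sigma(\A^\e)=\G\qquad\text{almost surely.}
\]
\end{theorem}

We treat the two terms in \eqref{Delta} separately. Below, $P_L$ denotes averaging over the cubes of a partition into cubes of side $L$.

\subsection{Outer bound}\label{s:outer}

By \eqref{betaL}, $\langle(V_\lambda-\beta_L)P_Lu,P_Lu\rangle\le0$. Also $\|u-P_Lu\|\le CL\|\nabla u\|$. With \eqref{coer}, \eqref{s-h} and Young's inequality we obtain, for $L\ge1$ and $\e^2M\le c$,
\[
\fs_\lambda(u,u)\ge c\e^{-2}\|\nabla u\|^2-\big(\beta_L(\lambda)+C\e^2L^2M^2\big)\|u\|^2.
\]
If $\lambda_0\in[0,\infty)\setminus\G$, then $\beta_L(\lambda_0)<0$ for some $L$. Hence $\fs_\lambda$ is coercive for all $\lambda$ in a fixed neighbourhood of $\lambda_0$ and all small $\e$. By Proposition~\ref{p:red}, this neighbourhood misses $\sigma(\A^\e)$. For every $\delta>0$, finitely many such neighbourhoods cover $\{\lambda\in K:\dist(\lambda,\G)\ge\delta\}$. So the first term in \eqref{Delta} tends to zero.

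\subsection{Inner bound}

Fix $\lambda\notin\cS$. In this subsection constants may depend on $\lambda$, and the sides of all cubes are powers of $2$ not smaller than $8(R+1)$. The aim is to find cubes which realise $\beta_\infty(\lambda)$ and which look homogeneous from some fixed scale upwards.

For a cube $Q$ let $Q^\circ:=\{y\in Q:\dist(y,\partial Q)>R+1\}$. Define a symmetric matrix $B(Q)$ and a symmetric tensor $\sa(Q)$ by
\[
B(Q):=\fint_QV_\lambda,\qquad
\sa(Q)\xi\cdot\xi:=\min_{\phi\in H^1_0(Q^\circ)}\fint_Q\bA(\xi+\nabla\phi)\cdot(\xi+\nabla\phi),
\]
and let $\phi_Q^\xi$ be the minimiser. If an inclusion $D$ meets $Q^\circ$, then $D^R\subset Q$. On all other inclusions $\bA(\xi+\nabla\phi)=0$. We have
\begin{equation}\label{cell}
\begin{gathered}
c|\sym\xi|^2\le\sa(Q)\xi\cdot\xi\le C|\xi|^2,\qquad \|\nabla\phi_Q^\xi\|^2\le C|Q||\xi|^2,\\
\fint_Q\bA(\xi+\nabla\phi_Q^\xi)=\sa(Q)\xi.
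\end{gathered}
\end{equation}
The lower bound comes from \eqref{local} and Jensen's inequality on $Q^\circ$. The other statements follow from the choice $\phi=0$, from \eqref{coer} and from the Euler--Lagrange equation.

Partition $Q$ into cubes $Q'$ of side $\ell$ and put $\phi^\xi:=\sum_{Q'}\phi_{Q'}^\xi\in H^1_0(Q^\circ)$. On each $Q'$ we have $\bA(\xi+\nabla\phi^\xi)=\bA(\xi+\nabla\phi^\xi_{Q'})$. Expanding the energy around its minimiser gives
\begin{equation}\label{defect}
0\le a(\phi^\xi-\phi_Q^\xi,\phi^\xi-\phi_Q^\xi)=|Q|\Big(\avg_{Q'}\sa(Q')-\sa(Q)\Big)\xi\cdot\xi,
\end{equation}
where $\avg$ is the arithmetic mean. We regard $Z(Q):=(B(Q),\sa(Q))$ as a point of a Euclidean space, with the Frobenius inner product.

\begin{proposition}\label{p:cubes}
There is $Z_*=(B_*,\sa_*)$, with $\lmax(B_*)=\beta_\infty(\lambda)$ and $\sa_*\xi\cdot\xi\ge c|\sym\xi|^2$, which has the following property. For every $\delta\in(0,1)$ there are $\ell$ and arbitrarily large cubes $Q$ whose partition into cubes $Q'$ of side $\ell$ satisfies
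\begin{equation}\label{homog}
|Z(Q)-Z_*|\le\delta^2,\qquad\avg_{Q'}|Z(Q')-Z_*|^2\le\delta^4.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the compact set of all limits of $Z(Q_n)$ along sequences of cubes with sides tending to infinity. By Lemma~\ref{l:beta}, the maximum of $\lmax(B)$ on $\mathcal Z$ is $\beta_\infty(\lambda)$. Among the points where it is attained, choose $Z_*=\lim Z(Q_n)$ of largest norm.

Let $\nu_{\ell,n}$ be the distribution of $Z(Q')$, for $Q'$ chosen uniformly from the partition of $Q_n$ into cubes of side $\ell$. Let $\nu_\ell$ be a weak limit point of $\nu_{\ell,n}$ as $n\to\infty$, and $\nu$ a weak limit point of $\nu_\ell$ as $\ell\to\infty$. Any neighbourhood of $\mathcal Z$ contains $Z(Q')$ for all large cubes $Q'$, so $\nu$ is supported in $\mathcal Z$. Additivity of integrals and \eqref{defect} give
\[
\int B\,d\nu=B_*,\qquad\bar\sa:=\int\sa\,d\nu\ge\sa_*.
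\]
Let $k$ be a unit eigenvector of $B_*$ with eigenvalue $\beta_\infty(\lambda)$. The function $Bk\cdot k$ is at most $\beta_\infty(\lambda)$ on $\mathcal Z$, and its $\nu$-mean equals $\beta_\infty(\lambda)$. Hence $\lmax(B)=\beta_\infty(\lambda)$, and therefore $|Z|\le|Z_*|$, for $\nu$-almost every $Z$. It follows that
\[
\int|Z-Z_*|^2d\nu\le2|Z_*|^2-2Z_*\cdot\int Z\,d\nu=-2\,\sa_*\cdot(\bar\sa-\sa_*)\le0,
\]
because $\sa_*$ and $\bar\sa-\sa_*$ are positive semidefinite. Choose $\ell$ with $\int|Z-Z_*|^2d\nu_\ell<\delta^4$. Then infinitely many $Q_n$ satisfy \eqref{homog}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:conv}]
The functions $\dist(\cdot,\sigma(\A^\e))$ are $1$-Lipschitz, so it is enough to show that they tend to zero at each point of $\G$. By Proposition~\ref{p:red}, we need only prove that $\gamma(\fh_\lambda)\to0$ when $\lambda\notin\cS$ and $\beta_\infty(\lambda)\ge0$.

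\medskip
\textbf{Step 1}: \emph{The quasimode}.
The quadratic form $k\mapsto\sa_*(k\otimes e_1)\cdot(k\otimes e_1)$ has a positive definite matrix $\hat\sa$. Since $\lmax(B_*)\ge0$, there are $\varpi\ge0$ and a unit vector $k$ with $\varpi^2\hat\sa k=B_*k$.

Fix $\delta$ and the corresponding $\ell$. Given $\e$, choose $Q$ satisfying \eqref{homog} with side at least $\e^{-2}$. Take $\zeta\in C_0^\infty(Q^\circ)$ equal to $1$ on the concentric cube of half the side, with $|\nabla^n\zeta|\le C\e^{2n}$ for $0\le n\le3$. Then $U:=\zeta e^{i\e\varpi y_1}k$ satisfies
\begin{equation}\label{U}
|\nabla^nU|\le C\e^n\quad(0\le n\le3),\qquad|\e^{-2}\dive\sa_*\nabla U+B_*U|\le C\e.
\end{equation}
Let $\{\xi^j\}$ be the standard basis of $\R^{m\times d}$. Write $\nabla U=U_j\xi^j$, with summation over $j$, and $\phi^j:=\phi^{\xi^j}$. Put
\[
u:=U+U_j\phi^j.
\]
By \eqref{cell} and Friedrichs' inequality on each $Q'$, we have $\|\nabla\phi^j\|\le C|Q|^{1/2}$ and $\|\phi^j\|\le C\ell|Q|^{1/2}$. Hence $\|u-U\|\le C\e\ell|Q|^{1/2}$, and $\|u\|\ge c|Q|^{1/2}$ when $\e\ell$ is small.

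\medskip
\textbf{Step 2}: \emph{The residual}.
Put $g^j:=\bA(\xi^j+\nabla\phi^j)-\sa_*\xi^j$. Since $\nabla u=U_j(\xi^j+\nabla\phi^j)+\phi^j\otimes\nabla U_j$, estimate \eqref{comm} gives
\[
\|\bA\nabla u-\sa_*\nabla U-U_jg^j\|\le C\e^2\ell|Q|^{1/2}.
\]
It suffices to test with real $v$ such that $\|v\|_\e=1$. Then $\|v\|\le1$ and $\|\nabla v\|\le\e$. Using \eqref{U}, we obtain
\begin{multline}\label{res}
\fh_\lambda(u,v)=\e^{-2}\int_Qg^j\cdot\nabla(U_jv)-\e^{-2}\int_Qg^j\cdot(v\otimes\nabla U_j)\\
-\int_Q(V_\lambda-B_*)U\cdot v+O(\e\ell|Q|^{1/2}).
\end{multline}

\textbf{Step 3}: \emph{Estimates}.
We have $U_jv\in H^1_0(Q^\circ)$ and $\|\nabla(U_jv)\|\le C\e^2$. By the Euler--Lagrange equation on $Q$, the first integral in \eqref{res} equals $\int\bA\nabla(\phi^j-\phi_Q^{\xi^j})\cdot\nabla(U_jv)$. By \eqref{defect} and \eqref{homog}, the first term is therefore at most $C\delta|Q|^{1/2}$ in modulus.

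For the other two terms we use the following consequence of Poincar\'e's inequality:
\[
\Big|\int_Qg\cdot F\Big|\le\|P_\ell g\|_{L^2(Q)}\|F\|+C\ell\|g\|_{L^2(Q)}\|\nabla F\|.
\]
We apply it with $(g,F)=(g^j,\e^{-2}v\otimes\nabla U_j)$ and with $(g,F)=(V_\lambda-B_*,v\otimes U)$. In both cases \eqref{U} gives $\|F\|\le C$ and $\|\nabla F\|\le C\e$. Also \eqref{cell} and \eqref{homog} give $\|g\|_{L^2(Q)}\le C|Q|^{1/2}$ and $\|P_\ell g\|_{L^2(Q)}\le C\delta|Q|^{1/2}$.

Altogether $\gamma(\fh_\lambda)\le C(\delta+\e\ell)$ for all small $\e$, with $C$ independent of $\delta$ and $\ell$. Let $\e\to0$ and then $\delta\to0$.
\end{proof}

\section{Rate of convergence}\label{s:rate}

\begin{theorem}\label{t:rate}
Let $\omega$ be admissible and satisfy Assumption~\ref{a:glue}. Then, for $0<\e<1$,
\begin{equation}\label{rate}
\Delta^\e(\{\lambda\})\le C\e M_\lambda^{3/2}\qquad\text{for all }\lambda\in[0,\Lambda]\setminus\cS,
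\end{equation}
and $\Delta^\e([0,\Lambda])\le C\e^{2/5}$. For a stationary medium with finite range of dependence, these bounds hold almost surely with a deterministic constant.
\end{theorem}

The last sentence follows from Proposition~\ref{p:finite}. The bound $C\e^{2/5}$ follows from \eqref{rate} where $\dist(\lambda,\cS)\ge\e^{2/5}$, and from $\cS\subseteq\G$ and Proposition~\ref{p:red}(ii) elsewhere. It remains to prove \eqref{rate}. Since $0\in\G\cap\sigma(\A^\e)$, we may assume that $\e^2M$ is smaller than any fixed constant. We also assume $\kappa\ge R+2$.

We fix $\lambda$ and write $V_{\omega'}$, $\fh_{\omega'}$ for the objects associated with a configuration $\omega'$. By Lemma~\ref{l:hull}, $|V_{\omega'}|\le CM$ for all $\omega'\in\Sigma$.

\subsection{Outer bound}

The key fact is that the integral of the potential can exceed its maximal bulk value only by a surface term.

\begin{lemma}\label{l:iso}
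For every unit vector $k$ and every compactly supported Lipschitz function $f\ge0$,
\[
\int(V_\lambda k\cdot k-\beta_\infty(\lambda))f\le CM\|\nabla f\|_{L^1}.
\]
\end{lemma}

\begin{proof}
For a finite union $E$ of unit lattice cubes, let $\Per E$ be the number of its boundary faces and put
\[
\Phi(E):=\sup_{\omega'\in\Sigma}\int_EV_{\omega'}k\cdot k.
\]
This function is $\Z^d$-invariant and subadditive on non-overlapping sets. It is additive on sets at distance at least $\kappa+2$. This follows from Assumption~\ref{a:glue}, because $V_{\omega'}|_E$ depends only on $\omega'$ in the open $1$-neighbourhood of $E$.

Let $Q_L=[0,L]^d$ for $L\in\mathbb N$. By subadditivity $\bar\Phi:=\lim L^{-d}\Phi(Q_L)$ exists, and $\bar\Phi\le\beta_\infty(\lambda)$ by Lemma~\ref{l:hull}. The sum of the indicators of $E+z$, over $z\in\{0,\dots,L-1\}^d$, equals $|E|\mathbf 1_{Q_L}$ outside a layer of bounded width around $\partial Q_L$. Hence $L^d\Phi(E)\ge|E|\Phi(Q_L)-O(L^{d-1})$, and so
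\begin{equation}\label{lower}
\Phi(E)\ge\bar\Phi|E|\qquad\text{for every }E.
\end{equation}

Now translate $E$ into some $Q_L$, at distance at least $\kappa+2$ from its boundary. Let $E_n\subset Q_{nL}$ consist of $n^d$ periodic copies of $E$. Let $E_n'$ be the union of the unit cubes of $Q_{nL}$ at distance at least $\kappa+2$ from $E_n$. The rest of $Q_{nL}$ has volume at most $Cn^d\Per E$. By additivity and \eqref{lower},
\[
n^d\Phi(E)+\bar\Phi|E_n'|\le\Phi(E_n\cup E_n')\le\Phi(Q_{nL})+CMn^d\Per E.
\]
Dividing by $n^d$ and letting $n\to\infty$, we get $\Phi(E)\le\beta_\infty(\lambda)|E|+CM\Per E$.

Finally, let $\bar f$ be the average of $f$ on unit lattice cubes. Apply the last inequality to $\{\bar f>t\}$ and integrate over $t>0$. The integral of $\Per\{\bar f>t\}$ is the sum of the absolute jumps of $\bar f$ across faces. This sum and $\|f-\bar f\|_{L^1}$ are both at most $C\|\nabla f\|_{L^1}$.
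\end{proof}

\begin{proof}[Proof of the outer bound in \eqref{rate}]
We claim that, for $0<r\le1$ and real $u\in H^1$,
\begin{equation}\label{form}
\langle V_\lambda u,u\rangle\le\beta_\infty(\lambda)\|u\|^2+CM\big(r^2\|u\|^2+r^{-1}\|u\|\|\nabla u\|\big).
\end{equation}
By density assume $u\in C_0^\infty$. If $m=1$, take $f=u^2$ in Lemma~\ref{l:iso}. If $m\ge2$, define for $p\in\R^m$ and $k\in\mathbb S^{m-1}$
\[
\chi(p,k):=c_r|p|^2\Big(1-r^{-1}\Big|k-\frac p{|p|}\Big|\Big)_+,\qquad\chi(0,k):=0,
\]
where $c_r\asymp r^{1-m}$ is chosen so that $\int\chi(p,k)\,dk=|p|^2$. Then
\[
\int|\nabla_p\chi|\,dk\le Cr^{-1}|p|,\qquad\Big|\int\chi\,k\otimes k\,dk-p\otimes p\Big|\le Cr^2|p|^2.
\]
For the second bound, split $k$ into components parallel and orthogonal to $p$. The latter has length at most $r$ on the support of $\chi$, and the mixed terms integrate to zero by symmetry. Applying Lemma~\ref{l:iso} to $f=\chi(u(\cdot),k)$ and integrating in $k$ proves \eqref{form}.

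Take $r^2=\e M^{1/2}$. Then \eqref{coer}, \eqref{s-h}, \eqref{form} and Young's inequality give
\[
\fs_\lambda(u,u)\ge c\e^{-2}\|\nabla u\|^2-\big(\beta_\infty(\lambda)+C\e M^{3/2}\big)\|u\|^2.
\]
If $\lambda\in\sigma(\A^\e)$, then $\fs_\lambda$ is not coercive, so $\beta_\infty(\lambda)\ge-C\e M^{3/2}$. By Lemma~\ref{l:beta}, the interval $[\lambda,\lambda+C\e M^{3/2}]$ meets $\G$ for a larger $C$.
\end{proof}

\begin{remark}\label{r:scalar}
For $m=1$, inequality \eqref{form} holds with $r=1$ and without the term $r^2\|u\|^2$. The same argument then gives $\dist(\lambda,\G)\le C\e^2M_\lambda^2$ for $\lambda\in\sigma(\A^\e)\setminus\cS$.
\end{remark}

\subsection{Inner bound}\label{s:inner}

Gluing lets us repeat a pattern periodically, but gives no control on the layers between the copies. We do not try to make these layers periodic, since strongly irreducible systems need not have periodic points \cite{H}. Instead we choose the pattern so that the layers have a small effect.

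\begin{proof}[Proof of the inner bound in \eqref{rate}]
Let $\beta_\infty(\lambda)\ge0$.

\medskip
\textbf{Step 1}: \emph{Choice of the period}.
Put $\ell:=\lfloor\e^{-1}(t/M)^{1/2}\rfloor$, where the small constant $t$ is fixed in Step~3. We may assume $\ell\ge10\kappa$. For the rest of the proof we use the variable $x=y/\ell$ and shrink all configurations accordingly. Thus inclusions have diameter at most $1/(2\ell)$, and $\Sigma$ is invariant under $\ell^{-1}\Z^d$. Up to a common factor, $\fh_{\omega'}$ and $\|u\|_\e^2$ become
\[
\hat\fh_{\omega'}(u,v):=\langle\bA_{\omega'}\nabla u,\nabla v\rangle-\langle W_{\omega'}u,v\rangle
\qquad\text{and}\qquad\|\nabla u\|^2+\e^2\ell^2\|u\|^2,
\]
where $W_{\omega'}:=\e^2\ell^2V_{\omega'}$ satisfies $|W_{\omega'}|\le Ct$. We shall find $\omega''\in\Sigma$ and $u\in H^1$ with
\begin{equation}\label{goal}
\|u\|\ge1,\qquad|\hat\fh_{\omega''}(u,v)|\le C\ell^{-1}\|v\|\quad\text{for all }v\in H^1.
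\end{equation}
Since $\e^2\ell^2\ge c/M$, this gives $\gamma(\fh_{\omega''})\le CM/\ell\le C\e M^{3/2}$. Lemma~\ref{l:hull} and \eqref{dist} then complete the proof.

\medskip
\textbf{Step 2}: \emph{Periodisation}.
For $\omega'\in\Sigma$, let $\per\omega'$ be the $\Z^d$-periodic repetition of those inclusions of $\omega'$ which lie in $(\kappa/\ell,1-\kappa/\ell)^d$. In the original scale this is an admissible configuration, because $\kappa\ge R+2$. Define the periodic grid
\[
\Gamma:=\{x:\min_j\dist(x_j,\Z)\le(\kappa+1)/\ell\}.
\]
Use Lemma~\ref{l:hull}(iii) to glue the configurations $\omega'+z$ on the cubes $z+((\kappa-1)/\ell,1-(\kappa-1)/\ell)^d$, $z\in\Z^d$. We obtain $\omega''\in\Sigma$ such that
\begin{equation}\label{completion}
\text{$\omega''$ consists of all inclusions of $\per\omega'$ and of further inclusions contained in $\Gamma$.}
\end{equation}

\textbf{Step 3}: \emph{The cell problem}.
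Let $p=\per\omega'$ and $\T=\R^d/\Z^d$. For $\theta\in\mathbb C^d$ define operators on $\T$ by
\[
\bA_\theta:=e^{-i\theta\cdot x}\bA_pe^{i\theta\cdot x},\qquad L_\theta:=-(\nabla+i\theta)\cdot\bA_\theta(\nabla+i\theta)-W_p.
\]
They are holomorphic in $\theta$. Since $\bA_p$ acts inclusion by inclusion, $\|\bA_\theta-\bA_p\|\le C|\theta|$ for $|\theta|\le1$. For real $\theta$, estimate \eqref{local} and Fourier series give
\begin{equation}\label{bloch}
\langle L_\theta Y,Y\rangle\ge c\|(\nabla+i\theta)Y\|^2-Ct\|Y\|^2,\qquad Y\in H^1(\T).
\end{equation}
For $\rho\in(0,1)$ put $\Theta:=(-\rho,\rho)^d$ and $\mathcal N:=\{\psi\in H^1(\R^d):\hat\psi=0\text{ on }\Theta\}$. By \eqref{bloch} and \eqref{coer}, we can fix first $\rho$ and then $t$, independently of $\ell$ and of the configurations, so that:
\begin{enumerate}[(A)]
\item $\operatorname{Re}\langle L_\theta\psi,\psi\rangle\ge c\|\psi\|^2_{H^1(\T)}$ for $\psi$ of zero mean and complex $\theta$ with $\max_j|\theta_j|\le3\rho$;
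\item $L_\theta$ is positive definite for $\theta=\frac\rho2e_1$;
\item $\hat\fh_{\omega''}(\psi,\psi)\ge c\|\psi\|_{H^1}^2$ for all $\psi\in\mathcal N$ and $\omega''\in\Sigma$.
\end{enumerate}
By (A), there is a unique $m\times m$ matrix function $Y_\theta\in H^1(\T)$ with mean $I$ such that $L_\theta Y_\theta=:\sF(\theta)$ is a constant matrix. Both are holomorphic in $\theta$, and $\|Y_\theta\|_{H^1(\T)}\le C$. For real $\theta$ the matrix $\sF(\theta)$ is Hermitian, and
\begin{equation}\label{F}
\sF(\theta)k\cdot\bar k=\min\Big\{\langle L_\theta Y,Y\rangle:\int_\T Y=k\Big\}.
\end{equation}
We measure the energy in the grid by
\[
\mathcal E(\omega'):=\fint_{\{|\theta_1|=\dots=|\theta_d|=2\rho\}}\|Y_\theta\|^2_{H^1(\T\cap\Gamma)}\,d\theta\le C.
\]
Cauchy's formula on the polydisc gives
\begin{equation}\label{cauchy}
\sup_{\theta\in\Theta}\|Y_\theta\|^2_{H^1(\T\cap\Gamma)}\le4^d\mathcal E(\omega').
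\end{equation}

\textbf{Step 4}: \emph{Moving the grid}.
We claim that $\omega'\in\Sigma$ can be chosen so that
\begin{equation}\label{good}
\mathcal E(\omega')\le C\ell^{-1},\qquad\lmax\Big(\int_\T W_{\per\omega'}\Big)\ge-C\ell^{-1}.
\end{equation}
Since $\beta_\ell(\lambda)\ge\beta_\infty(\lambda)\ge0$, some lattice translate of $\omega$ has the second property. Indeed, moving a cube to a lattice position and deleting the inclusions in $\Gamma$ change the mean of $W$ by $O(\ell^{-1})$.

Given any $\omega'\in\Sigma$, let $p=\per\omega'$ and take $\omega''$ as in \eqref{completion}. For $s\in\ell^{-1}\{0,\dots,\ell-1\}^d$ put $p_s:=\per(\omega''-s)+s$. By \eqref{completion}, an inclusion of $p_s$ either belongs to $p$ or lies in $\Gamma$, and an inclusion of $p$ either belongs to $p_s$ or lies in $\Gamma+s$. In particular, the means of $W_{p_s}$ and $W_p$ differ by $O(\ell^{-1})$.

Mark the objects associated with $p_s$ by a superscript $s$. The function $\psi:=Y_\theta^s-Y_\theta$ has zero mean and satisfies $L_\theta^s\psi=\dive G+g+\text{const}$, where
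\[
G=(\bA_\theta^s-\bA_\theta)(\nabla+i\theta)Y_\theta,\qquad g=i\theta\cdot G+(W_{p_s}-W_p)Y_\theta.
\]
Put $w_{j,s}(x):=1+\ell\dist(x_j-s_j,\Z)$. This weight varies by at most a factor $\frac32$ on each inclusion, and $\min_jw_{j,s}\le\kappa+2$ on $\Gamma+s$. The difference $\bA_\theta^s-\bA_\theta$ is a sum of uniformly bounded operators, each acting on a single inclusion that $p$ and $p_s$ do not share. Lemma~\ref{l:meyers} therefore gives, for a fixed $\alpha\in(0,\frac14]$,
\[
\|Y_\theta^s\|^2_{H^1(\T\cap(\Gamma+s))}\le C\sum_{j=1}^d\int_{\T\cap(\Gamma\cup(\Gamma+s))}w_{j,s}^{-2\alpha}\big(|Y_\theta|^2+|\nabla Y_\theta|^2\big).
\]
The mean over $\theta$ of the left-hand side is $\mathcal E(\omega''-s)$. On the right-hand side $Y_\theta$ does not depend on $s$, and for every $x$
\[
\avg_s\mathbf 1_{\Gamma+s}(x)\le C\ell^{-1},\qquad\avg_sw_{j,s}(x)^{-2\alpha}\le C\ell^{-2\alpha}.
\]
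Averaging over $\theta$ and $s$, we find $s$ such that
\[
\mathcal E(\omega''-s)\le C\ell^{-1}+C\ell^{-2\alpha}\mathcal E(\omega').
\]
Replace $\omega'$ by $\omega''-s\in\Sigma$ and repeat. After $\lceil1/(2\alpha)\rceil$ steps we have $\mathcal E\le C\ell^{-1}$. The number of steps does not depend on $\ell$, so the mean of $W$ has changed by $O(\ell^{-1})$ in total. This proves \eqref{good}.

\medskip
\textbf{Step 5}: \emph{A wave packet for the periodic medium}.
Fix $\omega'$ satisfying \eqref{good}, let $p=\per\omega'$ and take $\omega''$ as in \eqref{completion}. Testing \eqref{F} with constants shows that the smallest eigenvalue of $\sF(0)$ is at most $C\ell^{-1}$. By (B), that of $\sF(\frac\rho2e_1)$ is positive. By continuity there are $\theta_0\in\Theta$ and a unit vector $k\in\mathbb C^m$ with $|\sF(\theta_0)k|\le C\ell^{-1}$.

Let $X$ be the space of $L^2(\R^d)$ functions whose Fourier transform vanishes outside $\Theta$, and let $\sF$ act on $X$ as a Fourier multiplier. Taking $\hat f$ parallel to $k$ and concentrated near $\theta_0$, we get $f\in X$ with
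\begin{equation}\label{f}
\|f\|=1,\qquad\|\sF f\|\le C\ell^{-1}.
\end{equation}
For $g\in X$ define
\[
Tg(x):=(2\pi)^{-d/2}\int_\Theta e^{i\theta\cdot x}Y_\theta(x)\hat g(\theta)\,d\theta.
\]
Parseval's identity for the Floquet transform shows that $Tg\in H^1(\R^d)$. Since $\Gamma$ is periodic, the same identity, with \eqref{cauchy} and \eqref{good}, gives
\begin{equation}\label{T1}
\|Tg\|_{H^1(\Gamma)}\le C\ell^{-1/2}\|g\|.
\end{equation}
Since $Y_\theta$ has mean $I$ and $L_\theta Y_\theta=\sF(\theta)$, we also have
\begin{equation}\label{T2}
Tg-g\in\mathcal N,\qquad\hat\fh_p(Tg,v)=\langle\sF g,v\rangle\quad\text{for all }v\in H^1.
\end{equation}

\textbf{Step 6}: \emph{Correcting for the layers}.
By \eqref{completion}, the form $\mathfrak r:=\hat\fh_{\omega''}-\hat\fh_p$ satisfies
\begin{equation}\label{r}
|\mathfrak r(u,v)|\le C\|u\|_{H^1(\Gamma)}\|v\|_{H^1(\Gamma)}.
\end{equation}
By (C), there is $\psi\in\mathcal N$ such that $u:=Tf+\psi$ satisfies $\hat\fh_{\omega''}(u,v)=0$ for all $v\in\mathcal N$. For such $v$, \eqref{T2} gives $\hat\fh_p(Tf,v)=0$, so $\hat\fh_{\omega''}(\psi,v)=-\mathfrak r(Tf,v)$. Hence $\|\psi\|_{H^1}\le C\ell^{-1/2}$ by \eqref{T1} and \eqref{r}. Consequently $\|u\|_{H^1(\Gamma)}\le C\ell^{-1/2}$. Also $\|u\|\ge\|f\|=1$, because $u-f\in\mathcal N$.

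Now let $v\in H^1$ and let $g$ be its orthogonal projection onto $X$. Then $v-Tg\in\mathcal N$. By \eqref{T2} and symmetry,
\[
\hat\fh_{\omega''}(u,v)=\hat\fh_p(u,Tg)+\mathfrak r(u,Tg)=\langle\sF f,g\rangle+\mathfrak r(u,Tg).
\]
The first term is at most $C\ell^{-1}\|v\|$ in modulus by \eqref{f}. The second is at most $C\ell^{-1/2}\cdot\ell^{-1/2}\|v\|$ by \eqref{r} and \eqref{T1}. This proves \eqref{goal}, and with it Theorem~\ref{t:rate}.
\end{proof}

\section{Examples}\label{s:ex}

In this section $d=m=2$ and $\sC_0\xi=\sC_1\xi=\sym\xi$. Put $k_\vartheta:=(\cos\vartheta,\sin\vartheta)$ and $k_\vartheta^\perp:=k_{\vartheta+\pi/2}$. Both examples are assembled from the following cells.

\begin{lemma}\label{l:cells}
There are $\lambda_0>2\delta_0>0$ and $\mu\ge g_0>0$ with the following property. For all $|g|\le g_0$ and $\vartheta\in\R/\pi\Z$, one can place a disc and an ellipse in $[0,1]^2$ so that
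\[
\int_{[0,1]^2}V_{\lambda_0}=gI-\mu\,k_\vartheta^\perp\otimes k_\vartheta^\perp.
\]
All configurations made of such cells are admissible with common constants, and have $\dist(\lambda_0,\cS)>2\delta_0$.
\end{lemma}

\begin{proof}
Put $\mathsf m(D):=\lambda_0^2\int_Db_{\lambda_0}$. The cell integral equals $\lambda_0I+\sum_D\mathsf m(D)$, and $\mathsf m(OD)=O\mathsf m(D)O^T$ for rotations $O$. Let $(\nu_n,\varphi_n)$ be the orthonormal Dirichlet eigenpairs of the unit disc. Then $\mathsf m(B_r)=f(r)I$, where
\[
f(r)=\lambda_0^2r^4\sum_n\frac{(\int\varphi_n\cdot e_1)^2}{\nu_n-\lambda_0r^2}.
\]
Infinitely many numerators are non-zero, since $e_1\notin H^1_0(B_1)$. Fix $\lambda_0$ so large that $f$ has two poles in $(0,\frac1{10})$. Between consecutive poles, $f$ is analytic and takes every real value. Hence, with countably many exceptions, each real number equals $f(r)$ for some $r<\frac1{10}$ with $f'(r)\ne0$ and $\lambda_0r^2\notin\{\nu_n\}$.

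On the ellipse $D=\{y_1^2+4y_2^2<1\}$, direct computation gives $b_0=(1-y_1^2-4y_2^2)\operatorname{diag}(\frac16,\frac19)$. By scaling, $\mathsf m(tD)=\lambda_0^2t^4(\int_Db_0+O(t^2))$. For small $t$ this matrix has distinct eigenvalues, and the larger one is a non-constant continuous function of $t$. Choose a small $t<\frac1{10}$ such that $y:=-\lambda_0-\lmax(\mathsf m(tD))$ is not exceptional. Let $\mu$ be the difference of the two eigenvalues.

For small $|g|$, the inverse function theorem gives a non-resonant radius $r$ with $f(r)=y+g$. Centre this disc at $(\frac14,\frac12)$ and a suitable rotation of $tD$ at $(\frac34,\frac12)$. The inclusions are well separated, and are similar to two fixed smooth shapes with ratios in a compact subset of $(0,\infty)$. This gives admissibility.
\end{proof}

Assign parameters $(g_z,\vartheta_z)$ to the cells $z+[0,1]^2$, $z\in\Z^2$. Let $\bar V$ be the cell-wise average of $V_{\lambda_0}$, and put $K:=[\lambda_0-\delta_0,\lambda_0]$. By \eqref{s-h} and Poincar\'e's inequality,
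\begin{equation}\label{test}
\fs_{\lambda_0}(u,u)\le C\e^{-2}\|\nabla u\|^2+C\|u\|\|\nabla u\|-\langle\bar Vu,u\rangle.
\end{equation}

\begin{lemma}\label{l:edge}
Suppose that $\beta_\infty(\lambda_0)\le0$ and that $\e$ is small enough. If $\fs_{\lambda_0}(u,u)\le-\eta\|u\|_\e^2$ for some $u\ne0$ and $\eta>0$, then $\Delta^\e(K)\ge c\eta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:beta}, $\G$ misses $[\lambda_0-2\delta_0,\lambda_0)$. The function $\lambda\mapsto\inf_{\|v\|_\e=1}\fs_\lambda(v,v)$ is Lipschitz on $K$, uniformly in $\e$. It is at most $-\eta$ at $\lambda_0$, and it is positive at $\lambda_0-\delta_0$ by Subsection~\ref{s:outer}. So it vanishes at some $\lambda\in K$ with $\lambda\le\lambda_0-c\eta$. There $\gamma(\fs_\lambda)=0$, that is, $\lambda\in\sigma(\A^\e)$.
\end{proof}

\subsection{Example 1: slowly rotating inclusions}

The function $\beta_\infty$ tests the medium with displacements of constant direction. The example below favours displacements whose direction turns slowly.

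\begin{proposition}\label{p:sharp}
There is a $\Z^2$-stationary admissible configuration with finite range of dependence such that, almost surely, $K\cap\cS=\emptyset$ and $c\e\le\Delta^\e(K)\le C\e$ for all small $\e$.
\end{proposition}

\begin{proof}
Let $(n_z,j_z)$, $z\in\Z^2$, be independent and identically distributed, taking each value in $\{(n,j):n\ge2,\ j\in\Z/n\Z\}$ with positive probability. Call $z$ \emph{regular} if $(n_{z+e_1},j_{z+e_1})=(n_z,j_z+1)$. Set
\[
\vartheta_z:=\frac{\pi j_z}{n_z},\qquad g_z:=\begin{cases}\frac12g_0n_z^{-2/3}&\text{if $z$ is regular},\\-g_0&\text{otherwise.}\end{cases}
\]
The range of dependence is finite, so the upper bound follows from Theorem~\ref{t:rate}.

We first check that $\beta_\infty(\lambda_0)\le0$. Fix $\vartheta$. We sum $\bar Vk_\vartheta\cdot k_\vartheta=g_z-\mu\sin^2(\vartheta_z-\vartheta)$ along a horizontal string of consecutive regular sites. These have a common value $n_z=n$. Any $n$ consecutive ones contribute $\frac12g_0n^{1/3}-\frac12\mu n\le0$. For $1\le p<n$ consecutive ones, the angles are $\pi/n$-separated modulo $\pi$. Since $|\sin x|\ge\frac2\pi\dist(x,\pi\Z)$, we get
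\[
\sum\sin^2(\vartheta_z-\vartheta)\ge\frac{p^3-p}{3n^2}\ge\frac{(p-1)^3}{3n^2}.
\]
With $x=(p-1)n^{-2/3}$, these sites contribute at most $\frac12g_0(1+x)-\frac13\mu x^3\le g_0$. Every irregular site contributes at most $-g_0$. So the sum along any horizontal segment is at most $g_0$, and $\beta_\infty(\lambda_0)\le0$.

Almost surely, for each $n$ there is a square of side $n$ in which all sites are regular, with $n_z=n$ and $j_z\equiv z_1$. Let $\zeta$ be a fixed bump function rescaled to this square, and put $u(y):=\zeta(y)k_{\pi y_1/n}$. Then $\|\nabla u\|\le Cn^{-1}\|u\|$, and \eqref{test} gives
\[
\fs_{\lambda_0}(u,u)\le\big(C\e^{-2}n^{-2}+Cn^{-1}-\tfrac12g_0n^{-2/3}\big)\|u\|^2.
\]
Take $n=\lceil N\e^{-3/2}\rceil$ with $N$ a large constant. For small $\e$ the right-hand side is at most $-c\e\|u\|_\e^2$, and Lemma~\ref{l:edge} applies.
\end{proof}

\subsection{Example 2: arbitrarily slow convergence}

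\begin{proposition}\label{p:slow}
Let $r(\e)>0$ tend to zero as $\e\to0$. There is a stationary ergodic admissible configuration such that, almost surely, $\limsup_{\e\to0}\Delta^\e(K)/r(\e)=\infty$.
\end{proposition}

\begin{proof}
Let $n_1<n_2<\dots$ be primes, and let $\xi_j$ be independent and uniform in $\Z/n_j\Z$. Set
\[
\vartheta_z:=0,\qquad g_z:=g_0\sum_{j\ge1}4^{-j}\cos\frac{2\pi(z_1+\xi_j)}{n_j}.
\]
Translation by $(1,1,\dots)$ on $\prod_j\Z/n_j\Z$ has dense orbits, so the configuration is $\Z^2$-stationary and ergodic. An independent uniform shift in $[0,1)^2$ makes it $\R^2$-stationary and ergodic without changing $\Delta^\e$. The series converges uniformly and its terms are periodic with zero mean, so $\beta_\infty(\lambda_0)=0$.

For large $j$, choose a square of side $n_j/4$ on which the $j$-th cosine is at least $\frac12$. There the terms of index at least $j$ add up to at least $g_04^{-j}/6$. Put $u:=\zeta e_1$, with $\zeta$ a bump function rescaled to this square. By Poincar\'e's inequality on period cells, the terms of index less than $j$ contribute at most $Cn_{j-1}\|u\|\|\nabla u\|$ in modulus to $\langle\bar Vu,u\rangle$. For $\e_j:=n_j^{-1/2}$, estimate \eqref{test} gives
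\[
\fs_{\lambda_0}(u,u)\le\big(Cn_{j-1}/n_j-g_04^{-j}/6\big)\|u\|^2.
\]
Choose the primes so that $n_{j-1}/n_j\le8^{-j}$ and $r(\e_j)\le8^{-j}$. Lemma~\ref{l:edge} then gives $\Delta^{\e_j}(K)\ge c4^{-j}\ge c2^jr(\e_j)$ for large $j$.
\end{proof}

\appendix

\section{Auxiliary materials}\label{s:app}

\subsection{The hull}\label{s:hull}

We use Chenais' compactness theorem \cite[Theorems~2.4.7 and~2.4.10]{HP}. Let $D_n$ be open subsets of a fixed ball satisfying Definition~\ref{d:adm}(b). Then there is a Lipschitz open set $D$, satisfying the same condition, such that along a subsequence:
\begin{itemize}
\item $\mathfrak d_{D_n}\to\mathfrak d_D$ uniformly and $\mathbf 1_{D_n}\to\mathbf 1_D$ in $L^1$;
\item $\overline{D_n}\to\overline D$ in the Hausdorff metric.
\end{itemize}
Part (ii) below is the usual principle that limits of translates produce no new spectrum; compare \cite{KM}.

\begin{lemma}\label{l:hull}
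\begin{enumerate}[(i)]
\item The space of admissible configurations is compact.
\item Let $\omega'\in\Sigma(\omega)$. The resonances of $\omega'$ lie in $\cS$. For $\lambda\notin\cS$, the function $\beta_L$ of $\omega'$ does not exceed that of $\omega$, and $\gamma(\fh_\omega)\le\gamma(\fh_{\omega'})$.
\item Assumption~\ref{a:glue} extends to countably many bounded open sets at mutual distance at least $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A fixed ball meets a bounded number of inclusions. By a diagonal argument, any sequence $\omega_n$ has a subsequence which converges inclusion by inclusion, in the above sense, to some $\omega'$. Each limit $D$ is connected, being a Lipschitz set with connected closure. Conditions (a) and (b) pass to the limit.

Every $\varphi\in C_0^\infty(D)$ lies in $C_0^\infty(D_n)$ for large $n$. A weak limit of functions in $H^1_0(D_n)$ vanishes almost everywhere outside the Lipschitz set $D$, so it lies in $H^1_0(D)$. Consequently, solutions of a fixed coercive Dirichlet problem on $D_n$ converge strongly in $H^1$ to the solution on $D$. Hence the left-hand side of (c) converges. The upper limit of its right-hand side is at most the corresponding quantity for $D$ and $\omega'$. So $\omega'$ is admissible.

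(ii) Apply (i) to translates $\omega_n$ of $\omega$ tending to $\omega'$. The convergence of Dirichlet problems gives $\bA_{\omega_n}\to\bA_{\omega'}$ strongly on $L^2$. With Rellich's theorem, it also gives $(\A_0^{D_n})^{-1}\to(\A_0^D)^{-1}$ in norm. Thus $\sigma(\A_0^D)\subset\cS$, and $V_{\omega_n}\to V_{\omega'}$ boundedly and in $L^1_{\rm loc}$. This proves the claim on $\beta_L$. For fixed $u$, we get $\fh_{\omega_n}(u,\cdot)\to\fh_{\omega'}(u,\cdot)$ in $H^{-1}$. Since $\gamma(\fh_{\omega_n})=\gamma(\fh_\omega)$, the last claim follows.

(iii) Finite families are handled by induction. For open $U$, the condition $\omega'\cap U=\omega_1\cap U$ is closed in $\omega'$, because $\mathfrak d_{\omega'\cap U}=\min\{\mathfrak d_{\omega'},\mathfrak d_U\}$. The countable case follows by compactness of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:finite}]
The complement of $\omega$ is the closure of its interior, so
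\[
\mathfrak d_\omega(x)=\inf\{|x-q|:q\in\mathbb Q^d\setminus\omega,\ |x-q|\le1\}.
\]
Thus $\mathfrak d_\omega(x)$ is a measurable function of $\omega\cap\overline{B_1(x)}$, and the law of $\omega$ is a Borel measure. Its support $\Sigma_0$ is compact and $\Z^d$-invariant, and contains $\omega$ almost surely.

For $\omega_1\in\Sigma_0$, bounded $U$ and $\delta>0$, the event $\{\sup_U|\mathfrak d_\omega-\mathfrak d_{\omega_1}|<\delta\}$ has positive probability. Its sufficiently distant lattice translates are independent, so one of them occurs almost surely. Using a countable base of such events, we get $\Sigma(\omega)=\Sigma_0$ almost surely.

Let $\omega_1,\omega_2\in\Sigma_0$ and $\dist(U_1,U_2)\ge\kappa_0+3$. The events associated with $(\omega_1,U_1,\delta)$ and $(\omega_2,U_2,\delta)$ are independent, so their intersection meets $\Sigma_0$. Letting $\delta\to0$ and using compactness, we find $\omega'\in\Sigma_0$ with $\mathfrak d_{\omega'}=\mathfrak d_{\omega_i}$ on $U_i$. Then $\omega'\cap U_i=\omega_i\cap U_i$.
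\end{proof}

\subsection{A weighted estimate for the cell problem}

The next lemma is a weighted analogue of Meyers' estimate \cite{M}, proved by an analytic perturbation argument in the manner of \v{S}ne\u{\i}berg \cite{S}. We use the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}: on the circle, the projection onto non-negative frequencies is bounded on $L^2(v\,dx)$, with a bound depending only on the $A_2$ constant $\sup_J\fint_Jv\,\fint_Jv^{-1}$, where $J$ runs over arcs.

\begin{lemma}\label{l:meyers}
Let $L_\theta$ be as in Step~3 of Subsection~\ref{s:inner}, or a translate of such an operator, with $\max_j|\theta_j|\le3\rho$. Let $w(x)=1+\ell\dist(x_j-s_j,\Z)$. There are $\alpha\in(0,\frac14]$ and $C$, independent of $\ell$, $\theta$, $s_j$ and the configuration, such that the following holds. If $\psi\in H^1(\T)$ has zero mean and $L_\theta\psi=\dive G+g+\mathrm{const}$, then
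\[
\|w^{-\alpha}\psi\|+\|w^{-\alpha}\nabla\psi\|\le C\big(\|w^{-\alpha}G\|+\|w^{-\alpha}g\|\big).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto constants. Let $\mathsf K$ be the Fourier multiplier with symbol $|2\pi n|^{-1}$ for $n\ne0$ and $0$ for $n=0$. By (A), the operator $\mathcal L:=\mathsf KL_\theta\mathsf K+\Pi$ on $L^2(\T)$ satisfies $\|\mathcal L^{-1}\|\le C$. It is a finite sum of products of $\Pi$, $\mathsf K$, $\partial_i\mathsf K$, $\bA_\theta$ and $W_p$, with bounded coefficients.

We claim that each of these operators $\mathsf X$ satisfies $\|w^z\mathsf Xw^{-z}\|\le C$ for complex $|z|\le\frac14$. This is clear for $W_p$. For $\bA_\theta$ it holds because $w$ varies by at most a factor $\frac32$ on each inclusion.

For the multipliers, expand in Fourier series in the variables other than $x_j$. As functions of $n_j$, the symbols are bounded by $1$ in modulus and have a bounded number of intervals of monotonicity, up to a constant factor $i$. Hence they have uniformly bounded variation. Summation by parts writes each multiplier as a combination of the identity and of projections onto half-lines of frequencies, with bounded sum of absolute coefficients. The weights $w^{2\operatorname{Re}z}$ have $A_2$ constants bounded independently of $\ell$, since $|2\operatorname{Re}z|\le\frac12$. So the claim follows from \cite{HMW}.

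The function $z\mapsto w^z\mathcal Lw^{-z}$ is therefore holomorphic and bounded by $C$ on $|z|\le\frac14$. By Schwarz's lemma it differs from $\mathcal L$ by at most $C|z|$. For small fixed $\alpha$, a Neumann series gives $\|w^{-\alpha}\mathcal L^{-1}w^\alpha\|\le C$. Since $\psi=\mathsf K\mathcal L^{-1}\mathsf K(\dive G+g)$, the lemma follows from the weighted bounds on $\mathsf K$ and $\partial_i\mathsf K$.
\end{proof}

\end{document}
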